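\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate{itemsep=0.005ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\emptyword}{\lambda}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\occ}[2]{|#1|_{#2}}
\newcommand{\ru}{\rho_{\mathrm{u}}}
\newcommand{\rnd}{\rho_{\mathrm{nd}}}

\title{Finite-state independence:\\ symmetry, factorizations and non-determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We strengthen the characterization of finite-state independent normal
  words due to \'Alvarez, Becher and Carton, and we solve the two problems
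  they posed about it. Incompressibility in one direction suffices for
  independence, and independence is equivalent to a condition on
  frequencies of blocks that mentions no automaton. The characterization
  fails for non-deterministic automata: two independent normal words can
  compress each other to ratio zero with unambiguous automata, and the same
  gap separates unambiguous automata from general ones. We characterize the
  non-deterministic notion by block entropy. Finally, we give an explicit
  normal word, computable in linear time, that is independent of
  Champernowne's word.
\end{abstract}

\section{Introduction and statement of results}

Borel~\cite{Borel} called an infinite word over an alphabet~$A$
\emph{normal} when each block of length~$\ell$ has frequency $|A|^{-\ell}$
in it. These are the words that no one-to-one finite automaton can
compress~\cite{SS,DLLM}. Becher, Carton and Heiber~\cite{BCH} gave the
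automaton a second tape, read at its own pace, and defined the ratio
$\rho(x/y)$ to which $x$ can be compressed with the help of~$y$. Two normal
words are \emph{finite-state independent} when $\rho(x/y)=\rho(y/x)=1$.

\'Alvarez, Becher and Carton~\cite{ABC} characterized these pairs by
fairness of runs, by selection and by shuffling, always with deterministic
automata. They left four problems. The first asks whether the
characterization survives non-determinism, a question also raised
in~\cite{BCH}. The second asks for a combinatorial characterization. The
last two ask for an efficient construction of an independent pair and for a
word independent of a given one, and Pulari~\cite{Pulari} has answered
them. We solve the first two, on which we know of no earlier progress, and
we improve on the answers to the other two.

A \emph{joint factorization} of two infinite words $x$ and~$y$ is a sequence
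of pairs $(u_n,v_n)_{n\ge1}$ of finite words, of bounded lengths and not
both empty, such that
\[
  x=u_1u_2u_3\cdots \qquad\text{and}\qquad y=v_1v_2v_3\cdots .
\]
The \emph{shape} of a pair $(u,v)$ is $(|u|,|v|)$. The factorization is
\emph{predictable} if, for some~$k$, any two occurrences of the same $k$
consecutive pairs are followed by pairs of the same shape. It is
\emph{balanced} if, for any two pairs of words of the same shape, their
numbers of occurrences among the first $N$ terms differ by~$o(N)$. For
factorizations of constant shape, this is Borel's condition on aligned
blocks.

\begin{theorem}[Characterization Theorem]\label{thm:charac}
  For normal words $x\in A^\omega$ and $y\in B^\omega$, the following are
  equivalent.
  \begin{enumerate}
  \item $x$ and $y$ are finite-state independent.
  \item $\rho(x/y)=1$.
  \item For every oblivious selector~$\mathcal S$, the word
    $\mathcal S(x,y)$ is simply normal whenever it is defined.
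  \item Every predictable joint factorization of $x$ and~$y$ is balanced.
  \end{enumerate}
\end{theorem}

Statement~(4) answers the second problem. Statement~(3) is to be compared
with the condition of~\cite{ABC}, which needs both $\mathcal S(x,y)$ and
$\mathcal S(y,x)$. Statement~(2) says that half of the definition of
independence is redundant, as in van Lambalgen's theorem for random words.
It was known that~(2) makes the join of $x$ and~$y$ normal~\cite{BCH}, and
that symmetry holds in the weaker model where the two tapes are read
synchronously~\cite{NPS}.

We turn to the first problem. With no oracle, normal words remain
incompressible when the automaton is non-deterministic, has a counter, or is
two-way~\cite{BCH15,CH}. With an oracle the answer is the opposite one. Write
$\ru(x/y)$ and $\rnd(x/y)$ for the ratios achieved by unambiguous and by
arbitrary non-deterministic compressors, so that
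$0\le\rnd\le\ru\le\rho\le1$. Both middle inequalities can be as strict as
these bounds allow.

\begin{theorem}[Separation Theorem]\label{thm:sep}
  Over every alphabet,
  \begin{enumerate}[(a)]
  \item there are normal words $x,y$ with $\rho(x/y)=\rho(y/x)=1$ and
    $\ru(x/y)=\ru(y/x)=0$;
  \item there are normal words $x,y$ with $\ru(x/y)=\ru(y/x)=1$ and
    $\rnd(x/y)=\rnd(y/x)=0$.
  \end{enumerate}
\end{theorem}

In~(a), a counter or a two-way head can replace unambiguity. The pair
in~(a) also becomes dependent after a change on a set of positions of
density zero (Corollary~\ref{cor:density}). So no criterion that ignores
such changes can characterize independence.

Fairness and selection have no useful non-deterministic form, since an
automaton can guess each symbol and select only the zeros. Factorizations do
give a characterization. For a joint factorization, let $H_N$ be the Shannon
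entropy of the empirical distribution of its first $N$ pairs, and let $W_N$
be the average of $|u_n|\log|A|+|v_n|\log|B|$ over $n\le N$.

\begin{theorem}\label{thm:nd}
  For normal words $x\in A^\omega$ and $y\in B^\omega$, the following are
  equivalent.
  \begin{enumerate}
  \item $\rnd(x/y)=1$.
  \item $\rnd(y/x)=1$.
  \item Every joint factorization of $x$ and~$y$ satisfies
    $\liminf_{N\to\infty}(H_N-W_N)\ge0$.
  \end{enumerate}
\end{theorem}

Pulari~\cite{Pulari} computes an independent pair in polynomial time, and a
computable word independent of any given computable normal word. The
symmetry behind Theorem~\ref{thm:charac} gives explicit words and linear
time. Let $c_k$ be a de Bruijn word of order~$k$ over~$A$: it has length
$|A|^k$ and, read cyclically, contains each word of length~$k$ once.

\begin{theorem}\label{thm:explicit}
  Let $y\in B^\omega$ be normal. If the integers $m_k$ grow fast enough, then
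  \[
    x=c_1^{m_1}c_2^{m_2}c_3^{m_3}\cdots
  \]
  is normal and finite-state independent of~$y$. If $y$ is Champernowne's
  word in some base, one can take $m_k=2^{2^{k^3}}$, and the first $n$
  symbols of $x$ and~$y$ are computable in time~$O(n)$.
\end{theorem}

Section~\ref{sec:def} fixes the definitions and states the results we quote.
Section~\ref{sec:fair} shows that fairness on one tape implies fairness on
the other. Sections \ref{sec:charac} to~\ref{sec:explicit} prove the four
theorems in order, and Section~\ref{sec:open} lists some questions.

\section{Primary definitions}\label{sec:def}

Alphabets are finite and contain at least the two symbols $0$ and~$1$. The
empty word is~$\emptyword$. We write $w[i]$ and $w[i..j]$ for symbols and
factors of~$w$, and $\occ{w}{u}$ for the number of occurrences of $u$
in~$w$. Logarithms with no base are natural, and $f\asymp g$ means that
$f=O(g)$ and $g=O(f)$.

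\subsection{Normality}

A word $x\in A^\omega$ is normal if $\occ{x[1..n]}{u}/n\to|A|^{-|u|}$ for
every~$u$, and \emph{simply normal} if this holds for $|u|=1$. Counting
aligned occurrences gives the same notion of normality, see~\cite{KS}.
Agafonov's theorem~\cite{Agafonov} states that when a deterministic one-tape
automaton reads a normal word, the symbols read in any given state form a
finite or a normal word.

\subsection{Automata}

Our automata have a finite set $Q$ of states, some of them initial, and
finitely many transitions. A transition $p\trans{u,v}q$ reads $u\in A^*$ on
the first tape and $v\in B^*$ on the second. In an automaton with output, a
transition $p\trans{u,v|w}q$ also writes $w\in A^*$. A \emph{run} is a
sequence of consecutive transitions, called its \emph{steps}, and its label
is the product of their labels. It is \emph{accepting} if it starts in an
initial state and each component of its label is infinite. For a prefix of a
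run, $i$ and~$j$ denote the numbers of symbols read on the two tapes.

An automaton is \emph{deterministic} if it has one initial state and $Q$ is
partitioned into $Q_1$ and~$Q_2$ so that each transition leaving a state of
$Q_s$ reads just one symbol, on tape~$s$, with at most one transition for
each state and symbol. A \emph{reader} is a deterministic automaton without
output that has exactly one such transition. Its target is
written~$\delta(p,a)$. An \emph{oblivious selector}~$\mathcal S$ is a
deterministic automaton that copies to the output the symbols read in some
chosen states of~$Q_1$ and writes nothing else. Its output
$\mathcal S(x,y)$ is defined when the run is accepting.

\subsection{Finite-state independence}

A \emph{compressor} is an automaton with output such that, for each $y$
and~$z$, at most one~$x$ makes $(x,y|z)$ the label of an accepting run. It
is \emph{unambiguous} if each input $(x,y)$ has at most one accepting run.
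The \emph{ratio} of an accepting run is the lower limit, over its prefixes,
of the length of the output divided by~$i$. The infimum of the ratios of the
accepting runs on $(x,y)$, over all compressors, is $\rnd(x/y)$. Restricting
to unambiguous or to deterministic compressors gives $\ru(x/y)$ and
$\rho(x/y)$. Copying $x$ shows that all three are at most~$1$.

We always delete the states of a compressor that lie on no accepting run.
Extending finite runs to accepting ones then shows that
\begin{equation}\label{eq:inj}
  p\trans{u,v|w}q,\quad p\trans{u',v|w}q \quad\text{and}\quad |u|=|u'|
  \quad\text{imply}\quad u=u'.
\end{equation}

Call an automaton \emph{reduced} if each transition reads exactly one input
symbol, and finite runs with the same ends and the same input are equal.
Deterministic automata are reduced. An unambiguous compressor can be made
reduced without changing any ratio. Indeed, it has no cycle with empty
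input, so we can split the long transitions and merge those with empty input
into the following ones. Two finite runs with the same ends and input would
extend to two accepting runs with the same input.

\subsection{Fairness}

A state of a reader is \emph{fair} in an infinite run if, for any two
transitions leaving it, their numbers of occurrences in the first $t$ steps
differ by~$o(t)$. The run is fair if all states are. This agrees with
fairness for edges in~\cite{ABC}, where the frequencies must also exist.
Indeed, in a fair run every limit point of the vector of state frequencies
is stationary for the Markov chain with uniform transitions. So the run
enters a recurrent component, where the stationary distribution is unique.

\begin{theorem}[{\cite[Theorem~1]{ABC}}]\label{thm:abc}
  Two normal words $x$ and~$y$ are finite-state independent if and only if
  the run of every reader on $(x,y)$ is fair. In that case
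  $\mathcal S(x,y)$ is normal for every oblivious selector~$\mathcal S$ for
  which it is defined.
\end{theorem}

By Agafonov's theorem, a run on two normal words that stops reading one of
them is fair. So we only need to examine runs that read both words entirely.

\section{Fairness on one tape}\label{sec:fair}

We first compare the speeds of the two heads. The deterministic case of the
next lemma goes back to~\cite[Lemma~5.3]{BCH}. The use of the spectral
radius is standard for unambiguous automata, see~\cite{Carton}.

Give weight $1/|A|$ or $1/|B|$ to a transition of a reduced automaton,
according to the tape it reads. Let $M_{pq}$ be the total weight of the
transitions from $p$ to~$q$. Then
\begin{equation}\label{eq:radius}
  (M^t)_{pq}\le\sum_{|u|+|v|=t}|A|^{-|u|}|B|^{-|v|}=t+1,
\end{equation}
so the spectral radius of $M$ is at most~$1$.

\begin{lemma}\label{lem:speed}
  Let $\gamma$ be a run of a reduced automaton that reads infinitely many
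  symbols on the first tape. There is a word $v_0$ such that, beyond some
  point, no portion of~$\gamma$ has input $(\emptyword,v_0)$. Hence
  $j=O(i+1)$ if the second tape holds a normal word. The same holds with
  the tapes exchanged.
\end{lemma}

\begin{proof}
  The transitions used infinitely often form a strongly connected reduced
  automaton. Remove those that read the first tape. By~\eqref{eq:radius}
  and the Perron--Frobenius theorem, the spectral radius becomes smaller
  than~$1$. For large~$t$ the remaining runs of length~$t$ have total weight
  less than~$1$, so some $v_0\in B^t$ is read by none of them. Finally, the
  number of disjoint occurrences of $v_0$ in a prefix of a normal word grows
  linearly with its length.
\end{proof}

Say that $(x,y)$ is \emph{fair on tape~$s$} if, in the run of every reader
on $(x,y)$, all states of $Q_s$ are fair. The idea of the next proof is that
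a fair first tape acts like a source of coin tosses. With actual coin
tosses, the conclusion is Agafonov's theorem for probabilistic
automata~\cite{BGP}. The last step uses the chain rule in the manner
of~\cite{FMG,CFBM}.

\begin{proposition}\label{pro:half}
  If a pair of normal words is fair on one tape, then it is fair on both,
  and the words are finite-state independent.
\end{proposition}

\begin{proof}
  By symmetry, assume fairness on the first tape. Take a reader whose run
  reads both words entirely, and let $q_j$ be the state in which $y[j]$ is
  read. For $p\in Q$ and $q\in Q_2$, let $P(p,q)$ be the probability that,
  from~$p$ and with a uniformly random first tape, $q$ is the first state of
  $Q_2$ to be visited. Thus $P(p,\cdot)$ is the point mass at~$p$ for
  $p\in Q_2$, and
  \begin{equation}\label{eq:harmonic}
    \sum_{a\in A}\bigl(P(\delta(p,a),q)-P(p,q)\bigr)=0
    \qquad\text{for } p\in Q_1.
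  \end{equation}

  Fix $q\in Q_2$ and $v\in B^n$. Consider the steps $p\to p'$ that read the
  first tape, come before the reading of $y[J+1]$, and are made while the
  next $n$ unread symbols of~$y$ spell~$v$. The sum of $P(p',q)-P(p,q)$ over
  these steps is~$o(J)$. To see this, note that the run has made $O(J)$
  steps by Lemma~\ref{lem:speed}. Apply the hypothesis to the reader that
  simulates ours while keeping the next $n$ symbols of~$y$ in a buffer, and
  use~\eqref{eq:harmonic}. The sum telescopes between two readings of~$y$,
  so
  \begin{equation}\label{eq:telescope}
    \sum_{\substack{1\le j\le J\\ y[j+1..j+n]=v}}
    \bigl(P(q_{j+1},q)-P(\delta(q_j,y[j]),q)\bigr)=o(J).
  \end{equation}

  Any increasing sequence of integers~$J$ has a subsequence along which, for
  every~$n$, the empirical distribution of $(q_j,y[j..j+n-1])$, $j\le J$,
  tends to a limit~$\mu_n$. Let $S,Y_1,Y_2,\ldots$ be random variables such
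  that $(S,Y_1\cdots Y_n)$ has law~$\mu_n$. Since $y$ is normal, the $Y_n$
  are independent and uniform. By~\eqref{eq:telescope},
  \[
    \mu_n(q,v)=\sum_{p\in Q_2}\sum_{b\in B}\mu_{n+1}(p,bv)\,P(\delta(p,b),q).
  \]
  Summing over $q$ and~$v$ shows that $P(\delta(S,Y_1),\cdot)$ has total
  mass~$1$ almost surely. Draw $S'$ from this distribution with fresh
  randomness. The last equality says that $(S',Y_2\cdots Y_{n+1})$ also has
  law~$\mu_n$. Let $I_n=I(S;Y_1\cdots Y_n)$ be the mutual information. The
  chain rule, the independence of the~$Y_n$ and the data processing
  inequality give
  \[
    I_{n+1}=I_1+I(S,Y_1;Y_2\cdots Y_{n+1})
    \ge I_1+I(S';Y_2\cdots Y_{n+1})=I_1+I_n .
  \]
  Hence $nI_1\le I_n\le\log|Q|$ for all~$n$, and $I_1=0$. So $\mu_1(q,b)$
  does not depend on~$b$. The initial sequence of integers was arbitrary,
  so every state of $Q_2$ is fair. Theorem~\ref{thm:abc} gives independence.
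\end{proof}

\section{Proof of the Characterization Theorem}\label{sec:charac}

Statement~(1) implies~(2) by definition, and it implies~(3) by
Theorem~\ref{thm:abc}. We show that it implies~(4), and that each of (2),
(3) and~(4) implies fairness on the first tape. Proposition~\ref{pro:half}
then completes the proof.

\subsection{From selection and compression to fairness}

\begin{proof}[Proof that (3) implies fairness on the first tape]
  Take a run that reads both words entirely and visits $p\in Q_1$ infinitely
  often. The selector that copies the symbols read in~$p$ has a simply
  normal output, so $p$ is fair.
\end{proof}

The next implication is implicit in~\cite{ABC}. We give a short proof by
arithmetic coding.

\begin{proof}[Proof that (2) implies fairness on the first tape]
  Suppose that $p\in Q_1$ is not fair in the run of some reader. Along some
  sequence of times~$t$, the transition that leaves $p$ reading~$a$ has
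  frequency $\theta\pi(a)$, where $\theta>0$ and $\pi$ is a non-uniform
  distribution on~$A$. Put $\pi'(a)=(\pi(a)+1/|A|)/2$. By convexity,
  $-\sum_a\pi(a)\log_{|A|}\pi'(a)=1-\eta$ for some $\eta>0$.

  The compressor simulates the reader and handles $x$ in blocks of $k$
  symbols. At the start of a block it sets $I=[0,1)$. On reading a symbol
  of~$x$, it divides $I$ into $|A|$ intervals and keeps the one assigned to
  that symbol. The proportions are $\pi'$ in state~$p$ and uniform in the
  other states. At the end of the block it writes a non-empty word, of
  length at most $2-\log_{|A|}|I|$, whose $|A|$-adic interval lies in~$I$.
  Finitely many intervals arise, so finitely many states suffice.

  For a fixed~$y$, two inputs get disjoint intervals in the first block
  where they differ, hence different outputs. So this is a deterministic
  compressor. At the chosen times the output has length at most
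  $i-\theta\eta t+2i/k+o(t)$, and $i\le t$. For $k>2/(\theta\eta)$ we get
  $\rho(x/y)<1$.
\end{proof}

\subsection{From fairness to factorizations and back}

\begin{proof}[Proof that (1) implies (4)]
  Take a predictable factorization, with parameter~$k$. There is a reader
  that skips the first $k$ pairs and from then on remembers the last $k$
  pairs. These give it the next shape $(r,s)$, chosen arbitrarily among the
  occurring shapes if the $k$-tuple never occurs. It then reads and stores
  $r$ symbols of~$x$ and $s$ symbols of~$y$. Its run is fair by
  Theorem~\ref{thm:abc}. Apply fairness at each of the $r+s$ steps. If a
  $k$-tuple occurs $N'$ times among the first $N$ terms, it is followed by
  each pair of shape $(r,s)$ exactly $|A|^{-r}|B|^{-s}N'+o(N)$ times. Summing
  over the $k$-tuples shows that the factorization is balanced.
\end{proof}

The converse has two difficulties. The state of a reader is not a function
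of the last symbols it has read, and balance only counts pairs by their
shape. We record the state in the lengths of the blocks, and we reserve one
shape for the biased symbols.

\begin{proof}[Proof that (4) implies fairness on the first tape]
  Suppose that $p\in Q_1$ is not fair in the run~$\gamma$ of some reader.
  For a residue~$r$, call \emph{test} a step of~$\gamma$ that leaves~$p$ and
  reads a position of~$x$ congruent to~$r$ modulo~$3$. We can choose $r$, two
  symbols $a,a'$ and $\eta>0$ such that, for infinitely many~$t$, the numbers
  of tests reading $a$ and reading~$a'$ in the first $t$ steps differ by at
  least~$\eta t$.

  We build the factorization by following~$\gamma$. Each time $\gamma$ is
  about to read a symbol that is not yet in a block, we cut a new block~$w$
  of length $1$, $2$ or~$3$ starting at that symbol. The new pair is
  $(w,\emptyword)$ or $(\emptyword,w)$, according to the tape. The
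  \emph{situation} just before a cut consists of the state, the value of $i$
  modulo~$3$, and the symbols of the other tape that are cut but still
  unread. There are at most two such symbols, so we can number the
  situations from $1$ to some~$C$. A situation and the pair cut in it
  determine the next situation.

  Group the cuts into rounds of $K$ consecutive cuts, where
  $K>\max(C,2C/\eta)$. If a round starts in situation number~$c$, its first
  $c$ blocks have length~$2$. Each of its other blocks has length~$3$ if the
  step about to be made is a test, and length~$1$ otherwise.

  This factorization is predictable. Any $2K$ consecutive pairs contain a
  maximal sequence of blocks of length~$2$ together with its two neighbours.
  This sequence starts a round, and its length gives the situation at that
  point. From there the pairs determine all the later situations and their
  places in their rounds, hence the next shape.

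  It is not balanced. Every block of length~$3$ starts with a symbol read
  by a test. Tested positions are at least $3$ apart, so every tested symbol
  either starts a block of length~$3$ or is the only tested symbol in a
  block of length~$2$. In the first $t$ steps we cut $N\le t$ blocks, and at
  most $C(t/K+1)$ have length~$2$. So, for infinitely many~$N$, the numbers
  of pairs of shape $(3,0)$ that start with $a$ and with~$a'$ differ by at
  least $\eta N/2-C$.
\end{proof}

\section{Proof of the Separation Theorem}\label{sec:sep}

Here $B=A$. The words $x$ and~$y$ will consist almost entirely of the same
random blocks, placed at different positions. We arrange that the stronger
automata can align these blocks and the weaker ones cannot. Correlations
planted in a random source are also used in~\cite{CGLL}, to separate
adaptive from oblivious movements of deterministic heads. The \emph{offset}
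of a pair $(u,v)$ is $|v|-|u|$, and the offset of a prefix of a run is $j-i$.

\subsection{Tiles}

A \emph{tile} is either a \emph{match} $(a,a)$ with $a\in A$, or a
\emph{jump}
\[
  (c\,d^m\,a\,b,\; d\,v), \qquad\text{with}\quad
  |v|=\begin{cases}2+|A|m&\text{if } b=0,\\ 2&\text{otherwise,}\end{cases}
\]
where $a,b,c,d\in A$, $a\ne d$, $c\ne d$, $m\ge0$ and $v\in A^*$. The
symbol~$b$ tells how far the second head should move, but it comes after the
long factor~$d^m$. A pair of infinite words starts with at most one tile.
Two independent uniformly random words factor almost surely into tiles.
These tiles are independent and identically distributed, their lengths have
exponential tails, and their offset has mean zero.

\begin{lemma}\label{lem:tiles}
  If $(x,y)$ is an infinite product of tiles, and the jumps among the first
  $N$ tiles have total length $o(N)$, then $\ru(x/y)=\ru(y/x)=0$.
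\end{lemma}

\begin{proof}
  To read a tile, the automaton reads one symbol of each word. If they are
  distinct symbols $c$ and~$d$, it guesses whether $b=0$. For each
  further~$d$ in~$x$ it reads $|A|$ symbols of~$y$ or none, according to the
  guess. It then reads $a$ and~$b$, stops if the guess was wrong, and
  otherwise reads two symbols of~$y$. If the factor of $d$'s never ends,
  only the guess $b=0$ reads all of~$y$. So the automaton is unambiguous.

  Fix~$\ell$. The automaton counts the matches, and it writes $0$ and resets
  the count whenever the count reaches~$\ell$. At a jump, with count~$s$, it
  writes $1^{s+1}0$, resets the count, and copies the component of the jump
  that belongs to the word being compressed. Given the other word, the
  output can be decoded from left to right. If $x$ is compressed, $y$
  supplies~$d$, which delimits $cd^mab$ and so determines~$|v|$. If $y$ is
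  compressed, $d$ is the first copied symbol, and then $x$ determines~$|v|$.
  Both compressors have ratio at most $1/\ell$ on the given words.
\end{proof}

\subsection{A random source}

We take our material from a single word
\[
  \xi=\varphi_1\psi_1r_1\,\varphi_2\psi_2r_2\cdots, \qquad
  |\varphi_n|=|\psi_n|=3n^{11},\quad |r_n|=n^{12}.
\]
A \emph{$t$-segment} is an interval of positions contained in $[1,t^2]$,
together with the factor of~$\xi$ that it carries. A finite run is
\emph{$t$-generic} if it has at most $t$ steps and its two inputs are
carried by disjoint $t$-segments.

\begin{lemma}\label{lem:source}
  There is a word $\xi$ such that $r_1r_2r_3\cdots$ is normal and the
  following hold.
  \begin{enumerate}[label=\textup{(S\arabic*)}]
  \item For each strongly connected reduced automaton there is a
    real~$\alpha$ such that, for large~$t$, the input of each $t$-generic
    run of $s$ steps has offset within $t^{2/3}$ of~$\alpha s$.
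  \item For each reduced compressor and large~$t$, each $t$-generic run with
    label $(u,v|w)$ satisfies $|w|\ge|u|-t^{2/3}$.
  \item For each non-empty word $v_0$ there is $\kappa>0$ such that, for
    large~$t$, each $t$-segment of length~$t$ contains at least $\kappa t$
    disjoint occurrences of~$v_0$.
  \item For large~$t$, any two disjoint $t$-segments of length $2t$ have
    prefixes $u$ and~$v$, of length at least~$t$, such that $(u,v)$ is a
    product of tiles with offset at most $t^{2/3}$ in absolute value.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose $\xi$ uniformly at random. Then $r_1r_2\cdots$ is almost surely
  normal. There are countably many requirements and, for each~$t$,
  polynomially many choices of segments. By the Borel--Cantelli lemma it
  suffices to show that, for fixed segments, each requirement fails with
  probability $O(\exp(-\kappa t^{1/3}))$ for some $\kappa>0$.

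  For (S1), let $\theta\le1$ be the spectral radius of the matrix $M$
  in~\eqref{eq:radius}, and let $h$ be a positive right eigenvector. Giving
  probability $h(q)/(|A|\theta h(p))$ to each transition from $p$ to~$q$
  defines an irreducible Markov chain. Let $\alpha$ be the mean offset of a
  transition in the stationary regime. The offset after $s$ steps,
  minus~$\alpha s$, is within a constant of a martingale with bounded
  increments. By Azuma's inequality, the runs of $s\le t$ steps that violate
  the bound have total probability $O(\exp(-\kappa t^{1/3}))$. Given its
  first state, each such run has probability at least a constant times
  $|A|^{-s}$. So there are $O(|A|^s\exp(-\kappa t^{1/3}))$ of them. Two fixed
  disjoint segments carry the input of a given one with probability at
  most~$|A|^{-s}$.

  For (S2), fix $v$ and~$|u|$. By~\eqref{eq:inj}, at most
  $|Q|^2|A|^{|u|-t^{2/3}+1}$ words~$u$ admit a run that violates the bound.
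  For (S3), apply Chernoff's bound to the aligned occurrences of~$v_0$. For
  (S4), extend the two segments to independent random infinite words, and
  let $L$ be the common mean length of the two components of a tile. By
  Bernstein's inequality, both components of the product of the first
  $\lceil 3t/(2L)\rceil$ tiles have length within $t^{2/3}/2$ of $3t/2$,
  except with probability $O(\exp(-\kappa t^{1/3}))$.
\end{proof}

\subsection{The two pairs}

Fix such a word $\xi$ and a large integer~$n_0$. Both pairs have the form
\[
  x=\prod_{n\ge n_0}g_nf_nr_n, \qquad y=\prod_{n\ge n_0}h_nr_n .
\]
Here $f_n$ is a prefix of~$\varphi_n$ and $h_n$ is a prefix of~$\psi_n$, both
of length at least~$n^{11}$. The position of $r_n$ in~$y$ minus its position
in~$x$ is denoted by~$D_n$. We shall have
\begin{equation}\label{eq:sizes}
  |g_n|=O(n^{10}) \qquad\text{and}\qquad D_n-D_{n-1}=O(n^{10}).
\end{equation}
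Both words are normal, since they are obtained from $r_{n_0}r_{n_0+1}\cdots$
by inserting symbols with density zero.

\paragraph{The pair for (b).}
Take $g_n=\emptyword$, $|f_n|=n^{11}$ and $|h_n|=n^{11}+n^{10}$. Consider the
one-state automaton with labels $(u,u|0)$ for $u\in A^\ell$, and
$(a,\emptyword|10a)$ and $(\emptyword,a|11)$ for $a\in A$. It is a
compressor, and it has runs of ratio $1/\ell$ on $(x,y)$ and on $(y,x)$.
Hence $\rnd(x/y)=\rnd(y/x)=0$.

\paragraph{The pair for (a).}
Enumerate the deterministic automata without output as
$\mathcal A_1,\mathcal A_2,\ldots$. We build $(g_nf_n,h_n)$ from left to right
as a product of tiles. It starts with $\lfloor\log n\rfloor$ jumps. Their
first components form~$g_n$, and their second components form a prefix
of~$\psi_n$. The $k$-th jump has exponent
\[
  m=J_{n,k}=\lceil n^{9+1/k}\rceil .
\]
So the total length of these jumps is $O(n^{10})$, which is less
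than~$n^{11}$. In each jump, $d$ is the next unused symbol of~$\psi_n$, and
$a$ and~$c$ are any symbols other than~$d$.

The symbol $b$ of the $k$-th jump is chosen against~$\mathcal A_k$. Let $x'$
be the part of~$x$ that precedes it. Let $y'$ be the part of~$y$ that
precedes~$h_n$, followed by $\psi_n[1..n^{11}]$. This will be a prefix
of~$y$ whatever we choose. Let $\Delta$ be the offset of the product of all
the tiles of $(x,y)$ up to and including this jump. Its values for $b=0$ and
$b=1$ differ by at least $2J_{n,k}$. Suppose that $\mathcal A_k$, from its
initial state, reads $x'$ and a prefix of~$y'$ and arrives in a state
of~$Q_1$. This run is unique, and we choose $b\in\{0,1\}$ so that $\Delta$
differs from its offset by at least~$J_{n,k}$. If there is no such run, we
take $b=0$.

After these jumps, apply (S4) with $t=n^{11}$ to the first $2t$ symbols
of~$\varphi_n$ and the first $2t$ unused symbols of~$\psi_n$. This gives
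$f_n$ and the rest of~$h_n$, and \eqref{eq:sizes} holds. The pair $(r_n,r_n)$
is a product of matches, so $\ru(x/y)=\ru(y/x)=0$ by Lemma~\ref{lem:tiles}.

\begin{lemma}\label{lem:lost}
  Fix $k$, and suppose that $\mathcal A_k$ reads these two words entirely.
  Just before it reads the symbol~$b$ of the $k$-th jump of~$g_n$, its
  offset differs from $D_n$ by at least $(1-o(1))J_{n,k}$, and $o(J_{n,k})$
  symbols of~$g_n$ are unread.
\end{lemma}

\begin{proof}
  If the run used to choose $b$ exists, the offset differs from $\Delta$ by
  at least~$J_{n,k}$. Otherwise the second head has passed the end of~$y'$,
  and the offset is at least $\Delta+n^{11}-O(n^{10})$. The later jumps
  of~$g_n$ have total length $O(n^{9+1/(k+1)}\log n)=o(J_{n,k})$, and the
  tiles given by (S4) have total offset $O(n^{22/3})$. Hence
  $D_n-\Delta=o(J_{n,k})$.
\end{proof}

\subsection{Incompressibility}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
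  It remains to prove the lower bounds. Take a reduced compressor, which in
  case~(a) is deterministic, and an accepting run~$\gamma$ on $(x,y)$ or on
  $(y,x)$. In both cases let $i$ count the symbols of~$x$ and $j$ those
  of~$y$. Let $\alpha$ be given by (S1) for the automaton formed by the
  transitions used infinitely often, with $x$ regarded as its first tape.
  Below, $n$ is large and the constants may depend on~$\gamma$.

  \emph{Cutting the run.} \emph{Stage~$n$} starts with the step that reads
  the first symbol of $g_nf_n$ and lasts until stage $n+1$ starts. Its
  \emph{prologue} is the part before the first symbol of $f_n$ is read. By
  Lemma~\ref{lem:speed}, $j\asymp i\asymp n^{13}$ during stage~$n$. So the
  words $h_m$ and $r_m$ visited in~$y$ have $m\asymp n$. There are $O(n)$ of
  them, and they are $n^9$-segments of length much greater than~$n^9$. By
  Lemma~\ref{lem:speed} and (S3) with $t=n^9$,
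  \begin{equation}\label{eq:local}
    \text{a portion of stage $n$ that reads $s$ symbols of $x$ has
      $O(s+n^9)$ steps.}
  \end{equation}
  Thus the stage has $O(n^{12})$ steps and its prologue has $O(n^{10})$.

  Cut the rest of the stage into $O(n^3)$ \emph{chunks} of at most $n^9$
  steps, each reading $x$ within one of $f_n,r_n$ and reading $y$ within one
  of the words $h_m,r_m$. A chunk is \emph{bad} if the two segments of~$\xi$
  that it reads overlap. The other chunks are $n^9$-generic. A bad chunk
  reads from~$r_n$ on both tapes, and during it the offset stays within
  $2n^9$ of~$D_n$.

  \emph{There are finitely many bad chunks.} Suppose not. For arbitrarily
  large~$n$, the last bad chunk of stage~$n$ is followed by a next bad
  chunk, in some stage $n'>n$. Put $\Sigma_e=\sum_{n<m\le n'}m^e$. Between
  these two chunks there are prologues, with $G$ steps in all, and generic
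  chunks, with $T$ steps in all. The generic chunks read
  $f_{n+1},\ldots,f_{n'}$, so $T\ge\Sigma_{11}$. In stage~$m$ the errors
  allowed by (S1) add up to $O(m^3\cdot m^6)$. Therefore
  \begin{equation}\label{eq:drift}
    D_{n'}-D_n=\alpha T+O(G)+O(\Sigma_9).
  \end{equation}
  Both $G$ and the left side are $O(\Sigma_{10})$, whereas
  $T\ge n\Sigma_{10}$. It follows that $\alpha=0$.

  In case~(b), $G=0$ and $D_{n'}-D_n=\Sigma_{10}\ge n\Sigma_9$. This
  contradicts~\eqref{eq:drift}.

  In case~(a), the compressor without its output, with $x$ as first tape, is
  some~$\mathcal A_k$. Consider the first bad chunk of a late stage~$n$. From
  the moment described in Lemma~\ref{lem:lost} to the end of the prologue
  there are $o(J_{n,k})$ steps, by~\eqref{eq:local}. Since $\alpha=0$, the
  generic chunks that follow change the offset by $O(n^9)=o(J_{n,k})$. So at
  the start of the bad chunk the offset differs from $D_n$ by at least
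  $(1-o(1))J_{n,k}>2n^9$. This is again a contradiction.

  \emph{The ratio.} Every late stage thus consists of a prologue and of
  $O(n^3)$ generic chunks. By (S2), in any initial portion of stage~$n$ the
  number of symbols read from the compressed word exceeds the length of the
  output by at most $O(n^{10})$. Up to any point of stage~$n$, the
  compressor has therefore saved $O(n^{11})$ symbols, while
  $i\asymp j\asymp n^{13}$. Its ratio is at least~$1$.
\end{proof}

The guess in Lemma~\ref{lem:tiles} is only used to learn $b$ before moving
in~$y$. A deterministic automaton can do the same with a counter that
holds~$m$. It can also do it with a two-way head on~$x$, which goes forward
to~$b$ and comes back to~$c$. So these two models also compress each word of
the pair for~(a) to ratio zero, given the other.

\begin{corollary}\label{cor:density}
  There are finite-state independent normal words $x,y$, and normal words
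  $\tilde x,\tilde y$ that differ from them on sets of positions of density
  zero, with $\rho(\tilde x/\tilde y)=\rho(\tilde y/\tilde x)=0$.
\end{corollary}

\begin{proof}
  In the pair for~(a), replace $g_nf_n$ by $0\cdots01$ and $h_n$ by
  $1\cdots10$, keeping the lengths. Use the coding of
  Lemma~\ref{lem:tiles} with the deterministic automaton that, after a
  mismatch, reads $\tilde x$ up to the next~$1$ and $\tilde y$ up to the
  next~$0$.
\end{proof}

\section{Non-deterministic independence}\label{sec:nd}

Statement~(3) of Theorem~\ref{thm:nd} is symmetric in $x$ and~$y$, so it is
enough to prove that it is equivalent to~(1). The link between compression
and block entropy is classical for one word~\cite{ZL,KS}, and it is known for
synchronous oracles~\cite{NPS,Shen}. The new difficulty is that
Lemma~\ref{lem:speed} fails for ambiguous automata, which may skip
arbitrarily long parts of the oracle. We first show that such an automaton
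gains nothing from the oracle.

\subsection{Skipping the oracle}

Split the transitions so that each carries at most one symbol on the three
tapes together. A run is \emph{silent} if its label has the form
$(\emptyword,v|\emptyword)$.

\begin{lemma}\label{lem:silent}
  Let $\gamma$ be an accepting run of a compressor on $(x,y)$, with $x$
  normal, and let $R$ be the automaton formed by the transitions it uses
  infinitely often. If every word of~$B^*$ is read by a silent run of~$R$,
  then $\gamma$ has ratio at least~$1$.
\end{lemma}

\begin{proof}
  Some strongly connected component $S$ of the graph of silent transitions
  of~$R$ reads every word. Otherwise, take a word~$f$ that contains a missing
  word for each component. A run changes component fewer than $|Q|$ times,
  so no silent run would read~$f^{|Q|}$.

  Fix $p\in S$. Let $\sigma(v)$ be the set of pairs of states joined by a
  silent run in~$S$ that reads~$v$. These relations form a finite monoid.
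  Every word is a factor of the input of a silent loop at~$p$. Apply this to
  a word whose image is in the minimal ideal, and take a power of the loop.
  We get a word~$z$ such that $e=\sigma(z)$ is an idempotent of the minimal
  ideal and $(p,p)\in e$. As in any finite monoid, $\Gamma=e\,\sigma(B^*)\,e$
  is then a group with identity~$e$.

  Consider loops $p\trans{u_s,v_s|w}p$, for $1\le s\le r$, with the same
  output~$w$ and with distinct words $u_s$ of the same length. Put
  \[
    Y=(zv_1z)^{|\Gamma|}\cdots(zv_rz)^{|\Gamma|}.
  \]
  For each~$s$ we can write $Y=Y'v_sY''$ with $\sigma(Y')=e$ and
  $\sigma(Y'')\in\Gamma$. So $Y'$ is read by a silent loop at~$p$. Since
  $\sigma(Y'')g=e$ for some~$g$, the word $Y''$ is read by a silent run
  from~$p$. We obtain runs from~$p$ with labels $(u_s,Y|w)$.
  By~\eqref{eq:inj} they end in distinct states, so $r\le|Q|$.

  Any finite run of~$R$ can be completed into a loop at~$p$ by two runs that
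  depend only on its ends. So, for each $w$ and~$k$, at most $|Q|^3$ words
  of~$A^k$ are read in~$R$ with output~$w$, whatever is read from the oracle.
  Given $\varepsilon>0$ and $k$ large, all but a fraction~$\varepsilon$ of the
  words of~$A^k$ thus force an output of length at least $(1-\varepsilon)k$.
  As $x$ is normal, the ratio is at least $(1-\varepsilon)^2$.
\end{proof}

\subsection{From entropy to incompressibility and back}

\begin{proof}[Proof of Theorem~\ref{thm:nd}, (3) implies (1)]
  Suppose that an accepting run $\gamma$ of a compressor on $(x,y)$ has
  infinitely many prefixes whose output has length $m\le(1-\eta)i$, where
  $\eta>0$. By Lemma~\ref{lem:silent}, some word is read by no silent run
  of~$R$. Since $y$ is normal, $j=O(i+m+1)$. So these prefixes satisfy
  $i+j\le Ci$ for a constant~$C$.

  Cut $\gamma$ into pieces that read exactly $k$ input symbols each. Their
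  inputs form a joint factorization. For a pair $(u,v)$ occurring in it, let
  $c(u,v)$ be the least output length of a piece with this input.
  By~\eqref{eq:inj}, for each $v$ and~$c$ there are at most $|Q|^2|A|^c$
  words~$u$ with $c(u,v)=c$. Treating the values $c<k$ and $c\ge k$
  separately gives
  \[
    Z=\sum_{(u,v)}|A|^{-c(u,v)}|B|^{-|v|}\le(k+1)(k|Q|^2+1).
  \]
  For one of our prefixes put $N=\lfloor(i+j)/k\rfloor$. Gibbs' inequality
  gives $NH_N\le m\log|A|+j\log|B|+N\log Z$, while
  $NW_N\ge i\log|A|+j\log|B|-O(k)$. As $i\ge kN/C$,
  \[
    \liminf_{N\to\infty}(H_N-W_N)\le-\frac{\eta k\log|A|}{C}+\log Z ,
  \]
  which is negative for large~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nd}, (1) implies (3)]
  Take a joint factorization that violates~(3), with $|u_n|+|v_n|\le L$.
  Choose a limit point of its empirical distributions along a sequence that
  witnesses this, and perturb it slightly to a distribution~$\pi$ that is
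  positive on all the occurring pairs. For some $\eta>0$ and infinitely
  many~$N$,
  \begin{equation}\label{eq:deficit}
    -\sum_{n\le N}\log\pi(u_n,v_n)\le i\log|A|+j\log|B|-\eta N,
  \end{equation}
  where $i=|u_1\cdots u_N|$ and $j=|v_1\cdots v_N|$. Let $P(U,V)$ be the
  probability that the product of $k$ independent pairs of law~$\pi$ is
  $(U,V)$, and let $P(V)=\sum_UP(U,V)$.

  The compressor has one state, and one transition with input $(U,V)$
  whenever $P(U,V)>0$. This transition writes $|V|$ on a fixed number
  $O(\log k)$ of symbols. It then writes the codeword of~$U$, of length
  $\lceil\log_{|A|}(P(V)/P(U,V))\rceil$, in a prefix code that depends on~$V$.
  Given~$y$, the output determines each $V$ and each~$U$ in turn, so this is
  a compressor. We use the run that reads the pairs in groups of~$k$.

  Call $V$ \emph{heavy} if $P(V)>e^{\sqrt k}|B|^{-|V|}$. Heavy words are
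  non-empty, and the sum of $|B|^{-|V|}$ over them is at most $e^{-\sqrt k}$.
  By normality, at most $e^{-\sqrt k}LN+o(N)$ of the first
  $\lfloor N/k\rfloor$ groups have a heavy second component. For these we use
  $\log P(V)\le0\le(Lk-|V|)\log|B|$. For the others,
  $\log P(V)\le\sqrt k-|V|\log|B|$. Summing over the groups,
  \[
    \sum\log P(V)\le-j\log|B|+O(N/\sqrt k)+o(N),
  \]
  where the constant in the $O$ does not depend on~$k$. For each group,
  $P(U,V)$ is at least the product of the probabilities of its $k$ pairs. So
  by~\eqref{eq:deficit} the length~$m$ of the output satisfies
  \[
    m\log|A|\le i\log|A|-\eta N+O(N/\sqrt k)+o(N).
  \]
  Since $i\le LN$, the ratio is less than~$1$ for large~$k$.
\end{proof}

\section{An explicit pair of independent normal words}\label{sec:explicit}

Put $N_k=|c_1^{m_1}\cdots c_k^{m_k}|$. The growth condition in
Theorem~\ref{thm:explicit} is that, for all large~$k$,
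\begin{equation}\label{eq:growth}
  m_k\ge kN_{k-1} \quad\text{and}\quad
  \occ{y[1..n]}{v}\le kn|B|^{-k^2}
  \text{ for all } n\ge m_k \text{ and } v\in B^{k^2}.
\end{equation}
It can be met for every normal word~$y$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}, independence]
  In $c_k$, read cyclically, the words of any length up to~$k$ are equally
  frequent, and $|c_{k+1}|=o(N_k)$. So $x$ is normal. By
  Proposition~\ref{pro:half}, it suffices to prove fairness on the second
  tape. Take a reader whose run reads both words entirely, two transitions
  leaving the same state of~$Q_2$, and $\varepsilon>0$. The \emph{imbalance}
  of a finite run is the difference between its numbers of occurrences of
  these two transitions.

  Consider the first $t$ steps, and let $k$ be such that $N_k\le i<N_{k+1}$.
  Then $t\ge m_k$. By Lemma~\ref{lem:speed}, reading $x[1..N_{k-1}]$ takes
  $O(N_{k-1})=O(t/k)$ steps, and we ignore them. Cut $y$ into blocks of
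  length~$k^2$. With at most three exceptions, each block met in the other
  steps is read entirely while the first head stays in $c_k^{m_k}$ or in
  $c_{k+1}^{m_{k+1}}$. The portion of the run that reads it is determined by
  the block and by a \emph{configuration}: a state and a position in $c_k$
  or~$c_{k+1}$. There are at most $2|Q||A|^{k+1}$ configurations.

  Fix a configuration, extend the first tape periodically, and feed the
  reader a uniformly random block. The imbalance is a martingale indexed by
  the symbols of the block, with increments in $\{-1,0,1\}$. By Azuma's
  inequality, the fraction of blocks that produce, from some configuration,
  an imbalance greater than $\varepsilon k^2$ in absolute value is at most
  \[
    \beta_k=4|Q||A|^{k+1}e^{-\varepsilon^2k^2/2}.
  \]
  By~\eqref{eq:growth}, such blocks occur at most $k\beta_kt$ times in
  $y[1..t]$. So the imbalance of the first $t$ steps is at most
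  $\varepsilon t+k^3\beta_kt+3k^2+O(t/k)=\varepsilon t+o(t)$ in absolute value.
  As $\varepsilon$ is arbitrary, the state is fair.
\end{proof}

\subsection{Champernowne's word and computational complexity}

\begin{proof}[End of the proof of Theorem~\ref{thm:explicit}]
  Let $y$ be the concatenation of the expansions of the successive integers
  in base~$b$, which is normal~\cite{Champernowne}. If $y[n]$ lies in an
  expansion of $d\ge2$ digits, then $db^d/(2b^2)\le n\le db^d$. In $y[1..n]$,
  a word~$v$ of length~$\ell$ has at most $db^{d-\ell}$ occurrences inside an
  expansion and at most $\ell b^d$ others. Hence
  \[
    \occ{y[1..n]}{v}\le2b^2n\,(b^{-\ell}+\ell/d).
  \]
  For $\ell=k^2$, $n\ge2^{2^{k^3}}$ and $k$ large, we have $d\ge\ell b^\ell$
  and $4b^2\le k$. This gives the second condition in~\eqref{eq:growth}, and
  the first is clear.

  The word $c_k$ is found as an Eulerian circuit in time polynomial
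  in~$|A|^k$. Its repetitions are counted by a binary counter of $2^{k^3}$
  bits. Finding $c_k$ and setting up the counter take time $o(N_{k-1})$, and
  each increment takes constant amortized time. So $x[1..n]$ is produced in
  time~$O(n)$. A counter in base~$b$ produces $y[1..n]$ in time~$O(n)$.
\end{proof}

\section{Open problems}\label{sec:open}

Our results suggest three questions.
\begin{enumerate}
\item In statement~(4) of Theorem~\ref{thm:charac}, the next shape may depend
  on any fixed number~$k$ of previous pairs. Determine whether $k=1$
  suffices.
\item Theorems \ref{thm:charac} and~\ref{thm:nd} describe deterministic and
  non-deterministic independence by factorizations. Find a similar
  description for unambiguous compressors, and decide whether
  $\ru(x/y)=1$ implies $\ru(y/x)=1$ for normal words.
\item The words in Theorem~\ref{thm:sep}(a) are built together. Determine
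  whether every normal word belongs to such a pair.
\end{enumerate}

\end{document}
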